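# A characterization of trace zero symmetric nonnegative 6×6 matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

Spector determined the spectra of trace zero symmetric nonnegative $5\times5$ matrices. We settle the next order by giving explicit necessary and sufficient conditions for six real numbers to be the eigenvalues of a trace zero symmetric nonnegative $6\times6$ matrix.

## 1. Introduction

The symmetric nonnegative inverse eigenvalue problem (SNIEP) asks which lists of $n$ real numbers are spectra of symmetric nonnegative $n\times n$ matrices. In the trace zero case these are the adjacency matrices of weighted graphs without loops.

For $n\le4$ the answer follows from work of Fiedler [2] and of Loewy and London [6]. Spector [11] solved the trace zero case for $n=5$. A list $\lambda_1\ge\dots\ge\lambda_5\ge-\lambda_1$ with sum zero occurs exactly when $\sum\lambda_i^3\ge0$ and the inequality $\lambda_2+\lambda_5\le0$ of McDonald and Neumann [9] holds. Later work on $n=5$ concerns positive trace; see Loewy and Spector [7] and Jin, Ke and Sui [3].

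Order six is the subject of Alanazi's thesis [1], and a construction of Laffey and Šmigoc [5] realizes the list $(\frac{10}3,\frac83,0,-2,-2,-2)$. We know of no earlier characterization for trace zero in any order above five. Here we give one for $n=6$. Positive trace and larger orders are not treated. Our starting point is Laffey's idea [4] of attaching a commuting matrix to an extreme spectrum, which Šmigoc [10] recently adapted to trace zero.

Section 2 fixes notation and Section 3 states the characterization. Section 4 studies the matrices with extreme spectra and describes a family of realizing matrices. Section 5 contains the proof.

## 2. Notations and some necessary conditions

Let $\mathcal S$ be the set of symmetric nonnegative $6\times6$ matrices with zero diagonal. A *list* is a sequence $\sigma=(\lambda_1\ge\dots\ge\lambda_6)$ with sum zero. It is *realizable* if it is the spectrum of some $A\in\mathcal S$. Put
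$$s_k=\sum_i\lambda_i^k,\qquad W=\tfrac13s_3,\qquad \chi(z)=\prod_i(z-\lambda_i)=z^6-\tfrac12s_2z^4-Wz^3+\cdots .$$
A realizable list has $\lambda_1+\lambda_6\ge0$ by the Perron–Frobenius theorem. It also has $W\ge0$, since $W=2\sum_{i<j<k}A_{ij}A_{jk}A_{ki}$.

A list is *split* if a nonempty proper sublist has sum zero. Reducible matrices in $\mathcal S$ have split spectra. For irreducible $A$ we write $u>0$ and $v$ for unit eigenvectors belonging to $\lambda_1$ and $\lambda_2$.

For $0\le\varepsilon\le\frac12(\lambda_1-\lambda_2)$ let
$$\sigma_\varepsilon=(\lambda_1-\varepsilon,\lambda_2+\varepsilon,\lambda_3,\dots,\lambda_6).$$
A realizable list is *extreme* if $\lambda_1>\lambda_2$ and no $\sigma_\varepsilon$ with $\varepsilon>0$ is realizable. The realizable lists form a closed set. So for realizable $\sigma$ there is a realizable $\sigma_\varepsilon$ with largest $\varepsilon$, which we call $\sigma^*$. If $\sigma^*$ is not split, its Perron root is simple, and so it is extreme.

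Since the sum of a list is zero,
$$\lambda_2+\lambda_6>0\quad\Longrightarrow\quad\lambda_3+\lambda_4<0.\tag{1}$$
We call $\sigma$ *exceptional* if $\lambda_2+\lambda_6>0$ and one of the following holds.

* Type I: $\lambda_1+\lambda_4+\lambda_5<0$. We then put $(x,y)=(-\lambda_6,-\lambda_5)$.
* Type II: $\lambda_1+\lambda_3+\lambda_6<0$. We then put $(x,y)=(-\lambda_4,-\lambda_3)$.

The two sums add up to $\lambda_1-\lambda_2$, so the types exclude each other. Each type passes from $\sigma$ to $\sigma_\varepsilon$. In both, $x\ge y>0$, and we set
$$g(z)=\frac{\chi(z)}{(z+x)(z+y)}.$$
Two roots of $g$ exceed $x$, and by (1) the other two are less than $y$. Hence $g(x)>0$.

We often index a matrix by $1,2,3,1',2',3'$ and write
$$A=\begin{pmatrix}A_1&B\\B^T&A_2\end{pmatrix},\quad A_1=\begin{pmatrix}0&a_3&a_2\\a_3&0&a_1\\a_2&a_1&0\end{pmatrix},\quad A_2=\begin{pmatrix}0&a_3'&a_2'\\a_3'&0&a_1'\\a_2'&a_1'&0\end{pmatrix},$$
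with $t=a_1a_2a_3$ and $t'=a_1'a_2'a_3'$. Such an $A\in\mathcal S$ is a *prism* if $t,t'>0$ and $B=\operatorname{diag}(b_1,b_2,b_3)$. A prism with exactly one nonzero $b_i$ is a *dumbbell*.

Part (a) below is the order six form of the McDonald–Neumann condition.

**Lemma 1**:

(a) Let $A\in\mathcal S$ be irreducible with $\lambda_2+\lambda_6>0$. After a permutation, $v$ is positive on $1,2,3$ and negative on $1',2',3'$, and $t,t'>0$.

(b) An exceptional list with $\lambda_3\ne0$ is not split.

**Proof**: (a) The vector $v\perp u$ has entries of both signs. Let $I=\{i:v_i>0\}$. Then $A[I]v_I\ge\lambda_2v_I$, so the principal submatrix $A[I]$ has Perron root at least $\lambda_2$. If its graph were bipartite, interlacing would give $\lambda_6\le-\lambda_2$. So $I$ contains an odd cycle. The same applies to $-v$.

(b) By (1), no entry and no sum of two entries vanishes. A splitting must therefore read $\lambda_1+\lambda_i+\lambda_j=0=\lambda_2+\lambda_k+\lambda_l$. Then $\lambda_i+\lambda_j$ and $\lambda_k+\lambda_l$ are both at least $-\lambda_1$. One of these pairs contains the index $6$, and one omits the index $3$. Hence $\lambda_3+\lambda_6\ge-\lambda_1$ and $\lambda_4+\lambda_5\ge-\lambda_1$, a contradiction. ∎

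## 3. Statement of main result

**Theorem 1 (Main result)**: Let $\lambda_1\ge\dots\ge\lambda_6$ have sum zero, and put $r=\lambda_1\lambda_2\lambda_3$ and $r'=\lambda_4\lambda_5\lambda_6$. These numbers are the eigenvalues of a symmetric nonnegative $6\times6$ matrix if and only if the following three conditions hold.

1. $\lambda_1+\lambda_6\ge0$ and $s_3\ge0$.

2. If $\lambda_4>0$, then
$$s_3\ge\begin{cases}6\sqrt{rr'}&\text{when } r\ge r',\\ 3(r+r')&\text{when } r\le r'.\end{cases}$$

3. If the list is exceptional, then with $x,y,g$ as in Section 2,
$$xy(x-y)+2\sqrt{xy\,g(x)}\ \le\ \frac{s_3}3\ \le\ \frac{xy}{x+y}\left(s_2-3x^2+2xy-3y^2\right).\tag{2}$$

For example, $(2c-3,1,1,1,-c,-c)$ with $c\ge3$ satisfies condition 1 when $c\ge4$, but it is realizable exactly when $c\ge5$. The theorem also shows that the example of Laffey and Šmigoc is optimal.

**Corollary**: For $\tau\ge0$, the numbers $3+\tau,3-\tau,0,-2,-2,-2$ form a realizable list if and only if $\tau\ge\frac13$.

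Indeed, condition 1 holds, condition 2 is void, and condition 3 applies only for $\tau<1$. There (2) reads $8\sqrt{2(1-\tau^2)}\le10+6\tau^2\le14+2\tau^2$, which reduces to $(9\tau^2-1)(\tau^2+7)\ge0$.

## 4. Preliminary results

Two known theorems are used for sufficiency.

**Theorem 2 (Fiedler [2])**: Let $(\alpha_1,\dots,\alpha_m)$ and $(\beta_1,\dots,\beta_n)$ be spectra of symmetric nonnegative matrices with Perron roots $\alpha_1\ge\beta_1$, and let $\varepsilon\ge0$. Then $(\alpha_1+\varepsilon,\beta_1-\varepsilon,\alpha_2,\dots,\alpha_m,\beta_2,\dots,\beta_n)$ is such a spectrum, with Perron root $\alpha_1+\varepsilon$.

**Theorem 3 (Šmigoc [10, Corollary 2])**: If $(\lambda_1,\dots,\lambda_n)$ is the spectrum of a symmetric nonnegative matrix with Perron root $\lambda_1$, then so is $(\lambda_1+\varepsilon,\lambda_2-\varepsilon,\lambda_3,\dots,\lambda_n)$ for every $\varepsilon\ge0$.

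Part (a) of the next lemma is the certificate of Laffey [4] and Šmigoc [10]. We include a short proof.

**Lemma 2**: Let $A\in\mathcal S$ have an extreme spectrum that is not split.

(a) There is a symmetric, nondiagonal matrix $Y$ with $AY=YA$ such that $Y_{ij}\ge0$ and $A_{ij}Y_{ij}=0$ for $i\ne j$.

(b) The graph $H$ of the nonzero off-diagonal entries of $Y$ has two edges with a common vertex.

**Proof**: (a) As $A$ is irreducible, every diagonal matrix commuting with $A$ is scalar. In the space of symmetric matrices of trace zero, consider the convex cone
$$\{KA-AK+\mu A-N:\ K^T=-K,\ \mu\in\mathbb R,\ N\in\mathcal S\}.$$
If this cone is proper, some $Y\ne0$ in the space has nonpositive inner product with all its elements. Such a $Y$ has the required properties.

Suppose instead that the cone is the whole space, and let $E=vv^T-uu^T$. We can then choose $K$ so that $E+KA-AK$ has zero diagonal and is positive at every off-diagonal zero of $A$. The map $K\mapsto\operatorname{diag}(KA-AK)$ is onto the vectors of sum zero, because a diagonal matrix orthogonal to its range commutes with $A$. The implicit function theorem gives skew matrices $K(\varepsilon)=\varepsilon K+O(\varepsilon^2)$ for which $e^{K(\varepsilon)}(A+\varepsilon E)e^{-K(\varepsilon)}$ has zero diagonal. For small $\varepsilon>0$ this matrix is nonnegative and realizes $\sigma_\varepsilon$, a contradiction.

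(b) Since $\lambda_1$ is simple, $Yu=\eta u$ for some $\eta$. If the edges of $H$ are disjoint, then $\eta I-Y=\sum_e w_ew_e^T$, where $w_e\neq0$ is supported on the edge $e$. The range of $\eta I-Y$ is $A$-invariant and has the orthogonal basis $(w_e)$. Since $w_e^TAw_e=0$, the spectrum is split, a contradiction. ∎

Suppose that $H$ lies in the hexagon $1,2,\dots,6$, and put $\omega_i=Y_{i,i+1}$, with indices modulo 6. Whenever $\omega_i>0$, the $(i,i+1)$ entry of $AY=YA$ reads
$$A_{i,i+2}\,\omega_{i+1}=A_{i-1,i+1}\,\omega_{i-1}.\tag{3}$$

We first treat lists with four positive entries.

**Lemma 3**: Let $A\in\mathcal S$ have $\lambda_4>0$. Its spectrum is not split. If the spectrum is extreme, then $A$ is a prism up to a permutation.

**Proof**: From $\lambda_1+\lambda_6\ge0$ we get $\lambda_5\le-(\lambda_2+\lambda_3+\lambda_4)<0$. Let $n_1,\dots,n_6\in\mathbb R^2$ be the rows of a matrix whose columns are orthonormal eigenvectors for $\lambda_5,\lambda_6$. If $w\ne0$ and $\sum w_in_i=0$, then $w^TAw>0$. Hence the $n_i$ are nonzero and lie on distinct rays. Number them in cyclic order.

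If $i$ and $j$ are distinct and not consecutive, there is a relation $n_i+\alpha n_j=0$ or $\alpha n_i+\beta n_j-n_k=0$ with $\alpha,\beta>0$. In either case $w^TAw>0$ forces $A_{ij}>0$. So $A$ is primitive and $\lambda_1+\lambda_6>0$. In a splitting each part would contain exactly one of $\lambda_5,\lambda_6$, and the part containing $\lambda_1$ would have positive sum. Thus the spectrum is not split.

If it is extreme, then $H$ lies in the hexagon and has two consecutive edges. By (3), every $\omega_i$ is positive. So every $A_{i,i+1}$ vanishes, and $A$ is a prism with triangles $135$ and $246$. ∎

Factor $\chi=f_+f_-$, where
$$f_+=\prod_{i\le3}(z-\lambda_i)=z^3-ez^2+pz-r,\qquad f_-=\prod_{i\ge4}(z-\lambda_i)=z^3+ez^2+p'z-r'.$$
Then $W=r+r'-e(p-p')$. For $\lambda_4>0$, condition 2 is therefore equivalent to
$$\Phi(\sigma):=e(p-p')-\big(\max\{\sqrt r-\sqrt{r'},0\}\big)^2\le0.\tag{4}$$

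**Lemma 4**: The spectrum of a prism with $\lambda_4>0$ satisfies condition 2.

**Proof**: We first show that
$$W\ge\sqrt{\chi(z)}+\sqrt{\chi(-z)}\qquad(0\le z\le\lambda_4).\tag{5}$$
Both radicands are nonnegative, since $\lambda_5<-\lambda_4$.

Form a Hermitian matrix $A(\theta)$ by multiplying the entries $(1,2)$ and $(1',2')$ by $\exp(i\theta)$, and their transposes by $\exp(-i\theta)$. An odd cycle of the prism uses exactly one of these two edges. An even cycle uses neither, or uses both in opposite directions. The only two disjoint odd cycles are the triangles. Expanding the determinant gives
$$\det(zI-A(\theta))=\cos^2\tfrac\theta2\ \chi(z)+\sin^2\tfrac\theta2\ \chi(-z)-4tt'\sin^2\theta .$$
As $\theta$ runs from $0$ to $\pi$, the fourth eigenvalue moves from $\lambda_4$ to $-\lambda_3$. So each $z\in[0,\lambda_4)$ is an eigenvalue for some $\theta\in(0,\pi)$. By the Cauchy–Schwarz inequality,
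$$\Big(\sqrt{\chi(z)}+\sqrt{\chi(-z)}\Big)^2\le\frac{\chi(z)}{\sin^2\frac\theta2}+\frac{\chi(-z)}{\cos^2\frac\theta2}=16tt'\le4(t+t')^2=W^2 .$$
This proves (5), the endpoint following by continuity.

Taking $z=0$ gives $W\ge2\sqrt{rr'}$. It remains to exclude the case in which $r<r'$ and $d=p-p'>0$. In that case
$$f_--f_+=2ez^2-dz-(r'-r)$$
is negative at $0$ and nonnegative at $\lambda_4$. Let $z\in(0,\lambda_4]$ be a root. The value at $-z$ is $2dz>0$. Thus $f_+(z)=f_-(z)\le0$ and $f_+(-z)<f_-(-z)<0$. Now (5) gives the contradiction
$$W\ge-f_+(z)-f_-(-z)=r+r'-dz>r+r'-de=W.\qquad∎$$

We turn to exceptional lists.

**Lemma 5**: An extreme exceptional list with distinct nonzero entries is realized by a dumbbell.

**Proof**: The list is not split, by Lemma 1(b). Arrange a realizing matrix $A$ as in Lemma 1(a). The matrix of Lemma 2 has the form $Y=\begin{pmatrix}D&C\\C^T&D'\end{pmatrix}$ with $D=\operatorname{diag}(d_i)$ and $D'=\operatorname{diag}(d_i')$. Commutation gives
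$$(A_1C)_{ij}=(CA_2)_{ij}\quad\text{whenever }B_{ij}=0,\tag{6}$$
$$A_1D-DA_1=CB^T-BC^T,\qquad A_2D'-D'A_2=C^TB-B^TC.\tag{7}$$

*Step 1: $A$ is a prism.* Both $u$ and $v$ are eigenvectors of $Y$, say for $\eta_1$ and $\eta_2$. Apply Perron–Frobenius theory to $Y$ and to $-\Sigma Y\Sigma$, where $\Sigma=\operatorname{diag}(I,-I)$. On each component of $H$, it shows that $\eta_1$ is the largest and $\eta_2$ the smallest eigenvalue of $Y$, both simple. As $H$ has an edge, $\eta_1>\eta_2$, so $H$ has no isolated vertex.

By (6), one end of an edge of $H$ has degree one if and only if the other does. In view of Lemma 2(b), either all degrees are at least two, or $H$ is a 4-cycle together with a disjoint edge.

In the second case let the edge be $33'$. Then (6) gives $a_3=a_3'$, $c_{11}=c_{22}$ and $c_{12}=c_{21}$, while (7) gives $d_1=d_2$ and $d_1'=d_2'$. So $Y$ is invariant under $(12)(1'2')$, and hence so are $u$ and $v$. The two extreme eigenspaces of $Y$ have total dimension four, and their orthogonal complement is spanned by $\mathbf e_1-\mathbf e_2$ and $\mathbf e_{1'}-\mathbf e_{2'}$. This plane is $A$-invariant, and $A$ acts on it as $-a_3I$. That contradicts the distinctness of the eigenvalues.

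So all degrees are at least two, and after relabelling $B=\operatorname{diag}(b_1,b_2,b_3)\ne0$. If $A$ is not already a dumbbell, we may assume $b_1,b_2>0$. Then $c_{11}=c_{22}=0$, and $c_{ij}>0$ for $i\ne j$. Put $\gamma=c_{33}$.

*Step 2: $\gamma=0$.* The entries $(1,2)$ and $(2,1)$ of (6) give $\xi,\zeta>0$ with
$$c_{13}=\xi a_2,\quad c_{32}=\xi a_1',\quad c_{23}=\zeta a_1,\quad c_{31}=\zeta a_2'.$$
The other four off-diagonal entries give
$$a_2a_1'c_{12}=\zeta t+\gamma a_2^2=\zeta t'+\gamma a_1'^2,\qquad a_1a_2'c_{21}=\xi t+\gamma a_1^2=\xi t'+\gamma a_2'^2 .$$
Suppose $\gamma>0$. Then $b_3=0$, and the $(3,3)$ entry of (6) is $\xi(a_2^2-a_1'^2)+\zeta(a_1^2-a_2'^2)=0$. Multiplying by $\gamma$ gives $2\xi\zeta(t'-t)=0$. Hence $a_1'=a_2$, $a_2'=a_1$ and $a_3'=a_3$.

For $\{i,j,k\}=\{1,2,3\}$, equations (7) read
$$d_j-d_i=\frac{b_jc_{ij}-b_ic_{ji}}{a_k},\qquad d_j'-d_i'=\frac{b_jc_{ji}-b_ic_{ij}}{a_k'}.$$
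Add the six equations with $(i,j)=(1,2),(2,3),(3,1)$ and substitute the values of $c_{ij}$. The result is $2\gamma(b_2-b_1)/a_3=0$. After exchanging $1'$ and $2'$ we therefore have $A_2=A_1$, with $B$ symmetric of trace zero. The spectrum is the union of those of $A_1\pm B$, so it is split, a contradiction.

*Step 3: $A_1=A_2$.* Put $\Delta=b_1b_2b_3-\sum_k b_ka_ka_k'$. Direct expansion gives $\det A=4tt'-\Delta^2$.

We claim that $\Delta\neq0$. If $\Delta=0$, then $b_3>0$. The prisms with all $b_k>0$ and $\Delta=0$ form a connected set, because for given $A_1,A_2$ each positive vector $(b_k)$ has exactly one positive multiple with $\Delta=0$, depending continuously on the data. These prisms are nonsingular, so they all have the same inertia. The one with $a_k=a_k'=1$ and $b_k=\sqrt3$ has eigenvalues $2\pm\sqrt3$ and, twice each, $-1\pm\sqrt3$. So $\lambda_4>0$, contrary to (1). This proves the claim.

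By Step 2, $H$ is the hexagon $1,2',3,1',2,3'$. For this step renumber its vertices $1,\dots,6$. Let $\tilde A$ be the skew matrix with the same upper triangle as $A$. Its Pfaffian is $\pm\Delta\ne0$. Let $\tilde Y$ be $Y$ with the entries $(1,6)$ and $(6,1)$ negated. The $(i,j)$ entries of $\tilde A\tilde Y$ and $\tilde Y\tilde A$ are those of $AY$ and $YA$ multiplied by $\operatorname{sgn}(j-i)$. So $\tilde A$ and $\tilde Y$ commute.

Each eigenspace of $\tilde Y$ thus carries a nonsingular skew operator and has even dimension. Hence $\tilde Y^3$ is a linear combination of $I,\tilde Y,\tilde Y^2$, and its $(i,i+3)$ entries vanish:
$$\omega_i\omega_{i+1}\omega_{i+2}=\omega_{i+3}\omega_{i+4}\omega_{i+5}.$$
All these products equal $\sqrt{\omega_1\cdots\omega_6}$, so $\omega_{i+3}=\omega_i$. By (3), $A_{i,i+2}\,\omega_i\omega_{i+1}$ does not depend on $i$. Therefore $A_1=A_2$.

*Step 4: passing to a dumbbell.* The spectrum is now the union of those of $A_1\pm B$, and these two matrices have the same Frobenius norm. The signs of $v$ show that $\lambda_2$ belongs to $A_1-B$. As $B$ is positive semidefinite, Weyl's inequalities show that $A_1+B$ has spectrum $(\lambda_1,\lambda_3,\lambda_5)$ or $(\lambda_1,\lambda_3,\lambda_4)$. Since $\lambda_5^2>\lambda_4^2$, in both cases
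$$q(\sigma):=\lambda_1^2-\lambda_2^2+\lambda_3^2-\lambda_4^2+\lambda_5^2-\lambda_6^2\ge0 .$$
By (1), $q(\sigma_\varepsilon)<0$ for $\varepsilon=\frac12(\lambda_1-\lambda_2)$. Choose $\varepsilon\ge0$ with $q(\sigma_\varepsilon)=0$.

The converse of the interlacing theorem for rank one perturbations gives a symmetric $3\times3$ matrix $M$ and a vector $w\ne0$ such that $M+ww^T$ and $M-ww^T$ have spectra $(\lambda_1-\varepsilon,\lambda_3,\lambda_5)$ and $(\lambda_2+\varepsilon,\lambda_4,\lambda_6)$. Then $\operatorname{tr}M=0$ and $4w^TMw=q(\sigma_\varepsilon)=0$. So $M$ has zero diagonal in some orthonormal basis with third vector $w/|w|$.

The largest and smallest eigenvalues of $M$ have sum at least $\lambda_2+\lambda_6>0$. Hence $M$ has two negative eigenvalues, and $2M_{12}M_{13}M_{23}=\det M>0$. Changing the signs of the first two basis vectors as needed makes these three entries positive. Then $\begin{pmatrix}M&ww^T\\ww^T&M\end{pmatrix}$ is a dumbbell with spectrum $\sigma_\varepsilon$. As $\sigma$ is extreme, $\varepsilon=0$. ∎

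**Lemma 6**: Let $\sigma$ be an extreme exceptional list with distinct nonzero entries. There are $\alpha,\alpha',\beta>0$ such that
$$g(z)=(z^2-xz-\alpha)(z^2-yz-\alpha')-\beta(z-x)(z-y),\tag{8}$$
$$y\alpha'-x\alpha=xy(x-y).\tag{9}$$

**Proof**: Take a realizing dumbbell with $b_3>0$, and put $\beta=b_3^2$. In this proof $x$ and $y$ stand for $a_3$ and $a_3'$. At the end we show that they are the numbers defined in Section 2. We have
$$\chi=FG-\beta(z^2-x^2)(z^2-y^2),\qquad F=z^3-Pz-2t,\quad G=z^3-P'z-2t',$$
where $P=\sum a_k^2$ and $P'=\sum a_k'^2$. Note that $F(-x)=x(a_1-a_2)^2$. Conversely, any $P,t,x$ with $t,x>0$ and $F(-x)\ge0$ come from positive $a_1,a_2,a_3$. The same holds for $G$.

Let $h=\prod_{i\ge3}(z-\lambda_i)$. For small $s>0$, the roots of $\chi+sh$ form a list $\sigma_\varepsilon$ with $\varepsilon>0$. So $s=0$ is a local maximum of $s$, as $P,t,x,P',t',y,\beta,s$ vary subject to
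$$FG-\beta(z^2-x^2)(z^2-y^2)=\chi+sh,\qquad F(-x)\ge0,\qquad G(-y)\ge0 .$$
We apply the Fritz John conditions [8], which need no constraint qualification. They give a linear functional $L$ on the polynomials of degree at most four, and multipliers $\kappa,\kappa'\ge0$, with $(L,\kappa,\kappa')\ne0$. These satisfy $L(h)\ge0$, $\kappa F(-x)=\kappa'G(-y)=0$, and
$$L(fG)=-\kappa f(-x),\qquad L(fF)=-\kappa'f(-y)\qquad(\deg f\le1),\tag{10}$$
$$2\beta x\,L(z^2-y^2)=\kappa F_z(-x),\qquad 2\beta y\,L(z^2-x^2)=\kappa'G_z(-y),\tag{11}$$
$$L\big((z^2-x^2)(z^2-y^2)\big)=0.\tag{12}$$
The subscript $z$ denotes the derivative. By (10), $L\ne0$.

If $F(-x)=0$, then $F=(z+x)Q$ with $Q=z^2-xz-\alpha$ and $\alpha>0$. Likewise, if $G(-y)=0$, then $G=(z+y)R$ with $R=z^2-yz-\alpha'$ and $\alpha'>0$.

*Case 1: $F(-x)>0$ and $G(-y)>0$.* Here $\kappa=\kappa'=0$. The polynomials
$$1,\quad z^2-x^2,\quad (z^2-x^2)^2,\quad F,\quad zF\tag{13}$$
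form a basis, and $L$ annihilates the last four. So $L(1)\ne0$, and (11) gives $x=y$.

Suppose $F\ne G$. The difference has degree at most one, and $L(F-G)=L(z(F-G))=0$. This forces $L(z)^2=L(1)L(z^2)$, so $L(z)=\pm xL(1)$. Then $L(zF)=x(x^3-Px\mp2t)L(1)$, which is nonzero because $Px-x^3>2t$. This contradicts (10), so $F=G$.

Now replace $F,G,x^2,y^2$ by $F+c,\ F-c,\ x^2+\delta,\ x^2-\delta$. This adds to the characteristic polynomial the constant $\beta\delta^2-c^2$, which takes all small values of both signs. So $F^2-\beta(z^2-x^2)^2+k$ belongs to a dumbbell for all nearby $P,t,x,\beta$ and all small $k$. Its five partial derivatives are nonzero multiples of the polynomials (13). By the inverse function theorem every list near $\sigma$ is realizable, a contradiction.

*Case 2: exactly one of the two values is zero, say $F(-x)>0=G(-y)$.* Then $\kappa=0$, so $L$ annihilates $G$, $zG$, $z^2-y^2$ and $z^2(z^2-y^2)$. These span the multiples of $z+y$. Hence $L$ is a nonzero multiple of evaluation at $-y$. Now (10) and (11) give
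$$\chi_z(-y)=F(-y)G_z(-y)+2\beta y(y^2-x^2)=0 .$$
So $-y$ is a multiple eigenvalue, a contradiction.

*Case 3: $F(-x)=G(-y)=0$.* Then $\chi=(z+x)(z+y)g$ with $g$ as in (8). As the eigenvalues are distinct, $g(-x)g(-y)\ne0$, and we may assume $x>y$. The roots of $g$ are $\lambda_1>\lambda_2>\mu_3>\mu_4$, where $\mu_3<y$ by (1).

For $\deg f\le2$ put $\ell(f)=L((z+x)(z+y)f)$, and let $\ell_0=\ell(1)$. By (10) and (12), $\ell$ annihilates $Q$, $R$ and $(z-x)(z-y)$. Taking differences,
$$\ell(z-x)=\frac\alpha y\,\ell_0,\qquad \ell(z-y)=\frac{\alpha'}x\,\ell_0.\tag{14}$$
Multiply the identity
$$(x+y)R(z)+R(-x)(z-y)=(z+x)\big((x+y)(z-y)-\alpha'\big)$$
by $2\beta x(z+y)$ and apply $L$. By (10), (11), (14) and symmetry,
$$\kappa\,g(-x)=2\beta y\alpha'\ell_0,\qquad \kappa'g(-y)=2\beta x\alpha\,\ell_0.\tag{15}$$
If $\ell_0=0$, then $\ell=0$ and $\kappa=\kappa'=0$. In that case $L$ is a combination of the evaluations at $-x$ and $-y$, and (11) forces $L=0$. So $\ell_0\ne0$, and subtracting the equations (14) gives (9).

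Next,
$$0\le L(h)=\ell\big((z-\mu_3)(z-\mu_4)\big)=\ell_0\Big((x-\mu_3)(x-\mu_4)+(x+y-\mu_3-\mu_4)\frac\alpha y\Big),$$
so $\ell_0>0$. By (15), $g(-x)$ and $g(-y)$ are positive. Thus neither $-x$ nor $-y$ lies between $\mu_4$ and $\mu_3$, which are therefore consecutive entries of $\sigma$.

The roots of $Q$ are the Perron root $\rho\le\lambda_1$ of $A_1$ and $x-\rho<0$. By (8), $g(x-\rho)<0$, so $x-\rho<\mu_3$. Hence $\lambda_1+\mu_3-x>0$. There are three possibilities.

| $(\mu_3,\mu_4)$ | $(x,y)$ | Consequence |
|---|---|---|
| $(\lambda_3,\lambda_4)$ | $(-\lambda_6,-\lambda_5)$ | $\lambda_1+\lambda_3+\lambda_6>0$, so $\sigma$ has type I |
| $(\lambda_5,\lambda_6)$ | $(-\lambda_4,-\lambda_3)$ | $\lambda_1+\lambda_4+\lambda_5>0$, so $\sigma$ has type II |
| $(\lambda_4,\lambda_5)$ | $(-\lambda_6,-\lambda_3)$ | $\lambda_1+\lambda_4+\lambda_6>0$, which excludes both types |

So $x$ and $y$ are the numbers of Section 2. ∎

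**Lemma 7**: Let $\sigma$ be exceptional. The real solutions $(\alpha,\alpha',\beta)$ of (8) are given by
$$\alpha=\frac Ux,\qquad\alpha'=\frac Vy+x(x-y),\qquad\beta=\tfrac12s_2-x^2-y^2-\alpha-\alpha',$$
where $U,V$ are the roots, if real and in either order, of
$$X^2-\big(W-xy(x-y)\big)X+xy\,g(x).$$
The left inequality in (2) holds exactly when these roots are real and positive. The right inequality then holds exactly when the two values of $\beta$ have nonnegative sum. If one value of $\beta$ is zero, then $\sigma$ is split.

**Proof**: Multiply (8) by $(z+x)(z+y)$. The coefficients of $z^4$ and $z^3$ agree exactly when $\beta$ is as stated and $x\alpha+y\alpha'=W$. The two sides of (8) then differ by a constant. They agree at $z=x$ exactly when $\alpha(\alpha'-x(x-y))=g(x)$. These equations prescribe $U+V$ and $UV$ as claimed. Since $g(x)>0$, the assertion about the left inequality follows.

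The two values of $\beta$ add up to $s_2-3x^2+2xy-3y^2-\frac{x+y}{xy}W$. Finally, if $\beta=0$, then $-x$ and the roots of $z^2-xz-\alpha$ form a sublist with sum zero. ∎

**Lemma 8**: Let $x,y,\alpha,\alpha',c\ge0$ and $b\ge b_0\ge0$ be arbitrary. Define $A\in\mathcal S$ by $a_3=x$, $a_3'=y$, $a_1=a_2=\sqrt{\alpha/2}$, $a_1'=a_2'=\sqrt{\alpha'/2}$ and
$$B=\frac12\begin{pmatrix}b+b_0&b-b_0&0\\b-b_0&b+b_0&0\\0&0&2c\end{pmatrix}.$$
Its characteristic polynomial is the product of $(z+x)(z+y)-b_0^2$ and
$$(z^2-c^2)\big((z-x)(z-y)-b^2\big)-\alpha z(z-y)-\alpha'z(z-x)+\alpha\alpha'-2bc\sqrt{\alpha\alpha'}.\tag{16}$$
If $b=b_0$, then $\frac13\operatorname{tr}A^3=x\alpha+y\alpha'$.

**Proof**: The matrix commutes with the permutation $(12)(1'2')$. On the odd and even vectors it acts as
$$\begin{pmatrix}-x&b_0\\b_0&-y\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&\sqrt\alpha&0&c\\\sqrt\alpha&x&b&0\\0&b&y&\sqrt{\alpha'}\\c&0&\sqrt{\alpha'}&0\end{pmatrix}.$$
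These have the stated characteristic polynomials. If $b=b_0$, the only possible triangles are $123$ and $1'2'3'$. ∎

## 5. Proof of main result

**Proof of Theorem 1, necessity**: Let $\sigma$ be realizable. Condition 1 was noted in Section 2.

Suppose $\lambda_4>0$. By Lemma 3, $\sigma^*$ is extreme and is realized by a prism. So $\Phi(\sigma^*)\le0$ by Lemma 4. Along $\sigma_\varepsilon$ the product of the first two entries increases, while $e,p',r'$ stay fixed. With respect to this product, $p$ has derivative $1$ and $r$ has derivative $\lambda_3$. So $\Phi$ has derivative at least $e-\lambda_3>0$. Hence $\Phi(\sigma)\le0$, which is condition 2.

Suppose $\sigma$ is exceptional. Each type is an open condition, both sides of the inequalities (2) are continuous, and matrices with distinct nonzero eigenvalues are dense in $\mathcal S$. So we may assume that $\sigma$ has distinct nonzero entries. By Lemma 1(b) no $\sigma_\varepsilon$ is split, and Lemma 6 applies to $\sigma^*$. By (9), the roots $U,V$ of Lemma 7 are equal and positive at $\sigma^*$, and so both values of $\beta$ are positive there.

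Now move from $\sigma^*$ back to $\sigma$. The numbers $x,y$ stay fixed, $W$ increases, and $g(x)$ decreases but stays positive. So the left inequality in (2) persists. The two values of $\beta$ vary continuously and never vanish, because no list on the way is split. They remain positive, which gives the right inequality.

**Proof of Theorem 1, sufficiency**: Let $\sigma$ satisfy conditions 1–3. There are five cases.

*Case 1: $\sigma$ is exceptional.* By Lemma 7, (8) has a solution with $\alpha,\alpha',\beta\ge0$. Apply Lemma 8 with $b=b_0=0$ and $c=\sqrt\beta$.

*Case 2: $\lambda_2+\lambda_6>0$ and $\sigma$ is not exceptional.* Then $\lambda_3=-(\lambda_1+\lambda_4+\lambda_5)-(\lambda_2+\lambda_6)<0$, and this is a case of Loewy's criterion [11, Theorem 5]. Explicitly, Theorem 2 applied to $(-\lambda_6,\lambda_6)$ and $(0)$ realizes $(-\lambda_3-\lambda_6,\lambda_3,\lambda_6)$. In the same way it realizes $(-\lambda_4-\lambda_5,\lambda_4,\lambda_5)$. The two Perron roots are at most $\lambda_1$ and have sum $\lambda_1+\lambda_2$. One more application gives $\sigma$.

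*Case 3: $\lambda_2+\lambda_6\le0$ and $\lambda_3+\lambda_4\le0$.* Theorem 2 applied to $(-\lambda_5,\lambda_5)$ and $(-\lambda_4,\lambda_4)$ realizes $(m,\lambda_3,\lambda_4,\lambda_5)$, with Perron root $m=\lambda_1+\lambda_2+\lambda_6\le\lambda_1$. Combining this with $(-\lambda_6,\lambda_6)$ gives $\sigma$.

In the remaining cases $\lambda_3+\lambda_4>0$, so $\lambda_2+\lambda_5<0$ by condition 1. Hence $S=-\lambda_3-\lambda_5$ and $N=-\lambda_3\lambda_5$ are positive. Write
$$\chi=(z^2+Sz-N)\,k(z),\qquad k(z)=z^4-Sz^3+k_2z^2+k_1z+k_0 .$$
The roots of $k$ are $\lambda_1,\lambda_2,\lambda_4,\lambda_6$, and
$$k_1+Sk_2+NS=-W.\tag{17}$$
We use Lemma 8 with $x+y=S$ and $b_0^2=N+xy$, so it suffices to make (16) equal to $k$. When $b=b_0$, (17) and the last assertion of Lemma 8 reduce this to
$$x\alpha+y\alpha'=W,\qquad Sc^2+y\alpha+x\alpha'=k_1,\qquad Nc^2+\alpha\alpha'-2bc\sqrt{\alpha\alpha'}=k_0.\tag{18}$$

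*Case 4: $\lambda_3+\lambda_4>0\ge\lambda_4$.* Here $k_0\ge0$ and
$$k_1=-(\lambda_1+\lambda_6)\lambda_2\lambda_4-(\lambda_2+\lambda_4)\lambda_1\lambda_6>0.$$
We take $\alpha'=0$.

If $Nk_1\ge Sk_0$, put $b=b_0$, $c^2=k_0/N$ and $\alpha=(W+k_1-Sc^2)/S$. Since $0\le W\le S\alpha$, there is $x\in[0,S]$ with $x\alpha=W$. Then (18) holds. (When $\lambda_4=0$ the last row of the matrix vanishes, and we recover Spector's $5\times5$ realizability result for three positive eigenvalues.)

If $Nk_1<Sk_0$, put $x=S$, $y=0$, $c^2=k_1/S$, $b^2=k_0/c^2>N$ and $\alpha=-k_2-b^2-c^2$. Then (16) equals $k$. Moreover,
$$Sk_1\alpha=-Sk_1k_2-S^2k_0-k_1^2=\prod(\lambda_i+\lambda_j),$$
where the product is over pairs $i<j$ in $\{1,2,4,6\}$. The factors $\lambda_2+\lambda_6$ and $\lambda_4+\lambda_6$ are negative and the others are nonnegative. So $\alpha\ge0$.

*Case 5: $\lambda_4>0$.* For $\varepsilon_0=\lambda_1+\lambda_6$ we have $\sigma_{\varepsilon_0}=(-\lambda_6,m,\lambda_3,\dots,\lambda_6)$, where $m=-\lambda_3-\lambda_4-\lambda_5$ lies in $[\lambda_2,-\lambda_6)$. Its third power sum is $m^3+\lambda_3^3+\lambda_4^3-(m+\lambda_3+\lambda_4)^3<0$, so $\Phi(\sigma_{\varepsilon_0})>0$. Hence $\Phi(\sigma_\varepsilon)=0$ for some $\varepsilon\in[0,\varepsilon_0)$, and this list still satisfies condition 1. By Theorem 3 we may assume that $\Phi(\sigma)=0$.

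Suppose first that $r\le r'$. Then $p=p'$, that is, $\lambda_1^2+\lambda_2^2+\lambda_3^2=\lambda_4^2+\lambda_5^2+\lambda_6^2$. Take
$$x=y=\tfrac S2,\quad b=b_0=\tfrac12(\lambda_3-\lambda_5),\quad c=\lambda_1+\lambda_2+\lambda_5,\quad\alpha=\alpha'=-(\lambda_1+\lambda_5)(\lambda_2+\lambda_5).$$
All of these are nonnegative. The $4\times4$ block in the proof of Lemma 8 decomposes into
$$\begin{pmatrix}-\lambda_5&\sqrt\alpha\\\sqrt\alpha&c\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-\lambda_3&\sqrt\alpha\\\sqrt\alpha&-c\end{pmatrix}.$$
The first has eigenvalues $\lambda_1,\lambda_2$. The eigenvalues of the second have sum $\lambda_4+\lambda_6$ and sum of squares $\lambda_1^2+\lambda_2^2+\lambda_3^2-\lambda_5^2=\lambda_4^2+\lambda_6^2$. So they are $\lambda_4,\lambda_6$.

Suppose now that $r>r'$, and put $T=\sqrt{rr'}$. Then $W=2T$ and $k_0=-T^2/N$. Let
$$Z=k_1+\frac{Sk_0}N=\frac{T^2}N\Big(\frac1{\lambda_1}+\frac1{\lambda_2}+\Big(\frac1{\lambda_4}-\frac1{\lambda_3}\Big)+\Big(\frac1{\lambda_6}-\frac1{\lambda_5}\Big)\Big)>0 .$$
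Let $\chi_j$ be the coefficient of $z^j$ in $\chi$. The two factorizations of $\chi$ give
$$\chi_1=-(pr'+p'r)=Sk_0-Nk_1,\qquad\chi_2=pp'-e(r-r')=k_0+Sk_1-Nk_2 .$$
Computing $\chi_1^2/(4T^2)-\chi_2$ in both ways and using (17), we find
$$(Z+2T)\Big(\frac{N^2(Z-2T)}{4T^2}-\frac NS\Big)=\frac{(pr'-p'r)^2}{4rr'}+e(r-r')>0 .$$
Hence $Z+2T>4T(T+NS)/(NS)$. There are therefore $x,y>0$ with
$$x+y=S,\qquad xy=\frac{ST(T+NS)}{N(Z+2T)}<\frac{S^2}4 .$$
Put $\alpha=T/x$, $\alpha'=T/y$, $b=b_0$ and $c=b\sqrt{\alpha\alpha'}/N$. The three left sides in (18) become
$$2T=W,\qquad\frac{ST^2}{N^2}-2T+\frac{ST(T+NS)}{Nxy}=k_1,\qquad-\frac{T^2}N=k_0 .$$
So $\sigma$ is realizable in this last case too. ∎
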